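\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lp}{\dot\Delta}
\newcommand{\eps}{\varepsilon}

\title{Persistent magnetic norm inflation and instantaneous loss of boundedness in critical Besov spaces for viscous non-resistive incompressible MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

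\begin{document}
\maketitle

\begin{abstract}
We show that arbitrarily small critical perturbations of the velocity destroy the boundedness of the magnetic field in the viscous, non-resistive incompressible MHD equations on $\R^d$, $d\ge2$. Take any classical solution on $[0,T]$ with nonzero magnetic field, and let
\[
  X=\dot B^{d/p-1}_{p,q}(\R^d),\qquad q>1\ \text{ or }\ p=\infty .
\]
Leaving the magnetic datum unchanged, we find a smooth velocity perturbation of size less than $\eps$ in $X$ for which the solution stays classical on $[0,T]$ and
\[
  \|b(t)\|_{\dot B^0_{\infty,\infty}}>\eps^{-1}\qquad\text{for all }t\in[\eps,T].
\]
The range of $(p,q)$ is sharp. We also construct a single small perturbation whose unique energy solution has, at every $t\in(0,T]$, a magnetic field that is unbounded and outside $\dot B^0_{\infty,\infty}$ near every point of its support. In three dimensions we obtain a small datum in $\dot B^{-1}_{\infty,1}\times\dot B^0_{\infty,1}$ whose unique global Leray--Hopf solution has $b(t)\notin\dot B^0_{\infty,\infty}$ for all $t>0$. These results answer a question of Ban, Guo and Guo. In the main construction, a shear along the field lines turns a weak transverse field into a strong, thin sheet with small magnetic tension, and a stability estimate in terms of that tension shows that the sheet survives.
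\end{abstract}

\section{Introduction and main results}

\subsection{The equation and the critical problem}

A viscous, perfectly conducting, incompressible fluid in $\R^d$, $d\ge2$, with velocity $u$, magnetic field $b$ and pressure $\pi$, obeys
\begin{equation}\label{eq:MHD}
\left\{
\begin{aligned}
 &\partial_tu-\Delta u+u\cdot\nabla u+\nabla\pi=b\cdot\nabla b,\\
 &\partial_tb+u\cdot\nabla b=b\cdot\nabla u,\\
 &\diver u=\diver b=0 .
\end{aligned}
\right.
\end{equation}
A general viscosity $\nu>0$ reduces to this case on passing to $\nu^{-1}(u,b)(t/\nu,x)$. Nothing smooths $b$, so the local theory rests on a bound for $\nabla u$ in $L^1_tL^\infty_x$; see \cite{FMRR1,FMRR2} for Sobolev data. The borderline spaces are
\[
  \dot B^{d/p-1}_{p,q}(\R^d)\times\dot B^{d/p}_{p,q}(\R^d),\qquad 1\le p,q\le\infty .
\]
For $q=1$ and $p<\infty$ the problem is locally well posed \cite{CMRR,LTY,Guo}. For all other indices there is magnetic norm inflation at the origin. Chen, Nie and Ye \cite{CNY} proved this for $q>1$. Ban, Guo and Guo \cite{BGG} treated the remaining endpoint: they found smooth data of size $\eps$ in $\dot B^{-1}_{\infty,1}\times\dot B^0_{\infty,1}$ with $\|b(t_\eps)\|_{\dot B^0_{\infty,1}}>\eps^{-1}$ at some time $t_\eps<\eps$. Away from this scale, norm inflation is known in supercritical Sobolev spaces \cite{WYY}, and in $H^{s'}\times H^s$ with $s>d/2$ and $s'<s-1$ \cite{YWang}.

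The two critical constructions exploit the summation over dyadic shells, and neither relies on amplifying the pointwise size of the field. Both concern a sequence of data tending to zero, each observed at one short time. The last section of \cite{BGG} asks whether one datum in $\dot B^{-1}_{\infty,1}\times\dot B^0_{\infty,1}$ can produce a field that lies outside $\dot B^0_{\infty,1}$ at every positive time.

We answer this question, with $\dot B^0_{\infty,1}$ replaced by $\dot B^0_{\infty,\infty}$. The latter norm is controlled by those of $L^\infty$, $BMO$ and every $\dot B^{d/p}_{p,q}$. A lower bound in it therefore requires a field that is pointwise large. This creates a new obstacle, because a field of size $L$ generally reacts on the fluid within a time of order $L^{-2}$.

\subsection{Main theorems}

We call a solution \emph{classical} on $[0,T]$ if it lies in $C([0,T];H^k)$ for every $k$. Let
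\begin{equation}\label{eq:X}
  X=\dot B^{d/p-1}_{p,q}(\R^d),\qquad 1\le p,q\le\infty,\qquad q>1\ \text{ or }\ p=\infty .
\end{equation}
This family contains $\dot B^{-1}_{\infty,1}$ and $\dot H^{d/2-1}$.

\begin{theorem}[Persistent magnetic norm inflation]\label{thm:inflation}
Let $d\ge2$ and let $X$ be as in \eqref{eq:X}. Let $(\bar u,\bar b)$ be a classical solution on $[0,T]$ with data $(\bar u_0,b_0)$, where $b_0\not\equiv0$. For every $0<\eps<T$ there is a divergence-free $w_0\in C_c^\infty(\R^d)$ with $\|w_0\|_X<\eps$ such that the solution $(u,b)$ with data $(\bar u_0+w_0,b_0)$ is classical on $[0,T]$ and
\[
  \|b(t)\|_{\dot B^0_{\infty,\infty}}>\eps^{-1},\qquad
  \|u(t)-\bar u(t)\|_{\dot B^{-1}_{\infty,1}}<\eps
  \qquad\text{for all }t\in[\eps,T].
\]
If instead $q=1$ and $p<\infty$, then $b$ is bounded on $[0,T]\times\R^d$, uniformly over all divergence-free $w_0\in C_c^\infty$ that are small enough in $\dot B^{d/p-1}_{p,1}$.
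\end{theorem}

The hypothesis $b_0\not\equiv0$ is necessary, since a vanishing field stays zero. Taking $\bar u_0=0$ and letting $b_0$ be a small multiple of any fixed divergence-free test function recovers the norm inflation of \cite{BGG,CNY}. In that situation $T$ may be prescribed arbitrarily, because the lifespan tends to infinity as the data tend to zero.

In the next theorem, an \emph{energy solution} is a Leray--Hopf weak solution, except when $(d,p,q)=(2,\infty,1)$. In that case the energy conditions are imposed on $(u-e^{t\Delta}w_0,b)$; see Section~\ref{sec:energy}.

\begin{theorem}[Loss of boundedness at every time and every point]\label{thm:single}
Under the hypotheses of Theorem~\ref{thm:inflation}, for every $\eps>0$ there is a divergence-free $w_0\in X$, with $\|w_0\|_X<\eps$ and $\supp w_0\subset\supp b_0$, such that:
\begin{enumerate}
\item[(i)] The data $(\bar u_0+w_0,b_0)$ have an energy solution $(u,b)$ on $[0,T]$. It is the only energy solution on each interval $[0,T']$, $T'\le T$.
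\item[(ii)] For every $t\in(0,T]$ one has $b(t)\ne0$, and there is no open set meeting $\supp b(t)$ on which $b(t)$ is bounded or agrees with an element of $\dot B^0_{\infty,\infty}$.
\end{enumerate}
\end{theorem}

In three dimensions the time interval can be made infinite, at the price of a magnetic datum that is no longer smooth.

\begin{theorem}[All positive times]\label{thm:global}
Let $d=3$ and $\eps>0$. There are compactly supported divergence-free $u_0,b_0\in L^2(\R^3)$ with
\[
  \|u_0\|_{\dot B^{-1}_{\infty,1}}+\|b_0\|_{\dot B^0_{\infty,1}}<\eps
\]
that have a global Leray--Hopf solution, unique on every interval $[0,T']$, and this solution satisfies $b(t)\notin\dot B^0_{\infty,\infty}$ for every $t>0$.
\end{theorem}

\paragraph{Relation to earlier constructions.}
The scheme of creating a large Lagrangian deformation, applying it to a fine perturbation, and patching infinitely many such pieces is due to Bourgain and Li \cite{BL} for the Euler equations. The transfer from one carrier frequency to lower ones comes from \cite{BP,BWang}, and it was used for the present endpoint in \cite{BGG}. From \cite{BGG} we also take the constant field as a local model and the use of test functions for the lower bound. Our carrier is a modulated shear wave with prescribed Reynolds stress, as in Coiculescu and Palasek \cite{CP}. Amplification of a transverse field by shear is the $\Omega$-effect of dynamo theory \cite{Moffatt}. Lemma~\ref{lem:striated} is a product law of the kind introduced by Chemin \cite{Chemin} for striated regularity. Theorem~\ref{thm:global} relies on Lei's global regularity theorem \cite{Lei}, and thin toroidal fields also appear in \cite{WYY}.

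\subsection{Proof architecture}

At a very small scale $\ell$ and for times of order $\ell^2$, the Lorentz force is negligible and the ambient field is almost constant, say $e_1$. The problem becomes that of a passive vector in a Navier--Stokes flow.

We add $N$ dyadic dilates of one velocity profile, each with amplitude $S/N$. The profile is very long in the direction $e_1$. The resulting flow leaves $e_1$ almost unchanged, but its derivative at the origin is close to the shear $I+S\,e_1\otimes e_2$. The sum is small in $X$ when $q>1$. At the endpoint it is not small, but it is generated by a uniformly small stress, and so it can be replaced by a small wave of one very high frequency.

A vortex of amplitude $L/S$, finer than all the dilates, first bends the field slightly. The shear then produces a sheet of strength $L$ and relative thickness $1/S$. As $S\to\infty$ with $L$ fixed, the tension $b\cdot\nabla b$ of this sheet tends to zero in a critical norm. We show that \eqref{eq:MHD} is stable under magnetic perturbations that are bounded, small in $L^r$, and have small tension. The sheet is therefore carried by the reference flow until time $T$.

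Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:sheet} builds the sheet, Section~\ref{sec:tension} proves the stability estimate, and Section~\ref{sec:insert} inserts the sheet into a given solution. Theorems~\ref{thm:inflation} and~\ref{thm:single} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:global} in Section~\ref{sec:global}. The appendix contains the relative energy estimate.

\section{Functional setting and perturbation lemmas}\label{sec:prelim}

We write $(\nabla v)_{ik}=\partial_kv_i$, $(v\otimes w)_{ik}=v_iw_k$ and $(\diver F)_i=\partial_kF_{ik}$, and $\PP$ is the Leray projector. We put $H^\infty=\bigcap_kH^k$. The words odd and even refer to the map $x\mapsto-x$.

\subsection{Besov spaces}

Let $\lp_j$ be the homogeneous dyadic blocks, built from radial cutoffs. Homogeneous Besov spaces are realized in $\mathcal S'_h$ as in \cite{BCD}, where the standard facts below can be found. For $d<r<\infty$ put
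\[
  \sigma=d/r\in(0,1),\qquad \cB^s=\dot B^s_{r,1},\qquad \|g\|_s=\|g\|_{\cB^s}.
\]
The norm $\|g\|_\sigma$ is invariant under $g\mapsto g(\cdot/\mu)$. The norms of $\cB^{\sigma-1}$ and $X$ are invariant under $g\mapsto\mu^{-1}g(\cdot/\mu)$. Here and below, the dilation parameters $\mu$ and $\ell$ are powers of $2$.

We have $H^\infty\subset\cB^\sigma\subset L^\infty$, $\cB^0\subset L^r$, $\cB^{\sigma-1}\subset\dot B^{-1}_{\infty,1}$, and
\begin{equation}\label{eq:interp}
  \|g\|_\sigma\le C\|g\|_{L^r}^{1-\sigma}\|\nabla g\|_{L^r}^\sigma,\qquad
  \|g\|_{\sigma-1}\le C\|g\|_{L^1\cap L^r}.
\end{equation}
The description of $\cB^\sigma$ by finite differences gives
\begin{align}
  \|gh\|_\sigma&\le C\|g\|_{L^\infty}\|h\|_\sigma+C\|g\|_\sigma\|h\|_{L^\infty},\label{eq:prod1}\\
  \|gh\|_\sigma&\le C\|g\|_{L^\infty}\|h\|_\sigma
   +C\|g\|_{L^\infty}^{1-\sigma}\|\nabla g\|_{L^\infty}^\sigma\|h\|_{L^r}.\label{eq:prod2}
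\end{align}
In particular $\cB^\sigma$ is an algebra.

Composition with a volume-preserving bi-Lipschitz map $\Psi$ is bounded on $L^r$ and $\dot W^{1,r}$, and by duality on $\dot W^{-1,r}$. By real interpolation it is bounded on $\cB^\sigma$ and $\cB^{\sigma-1}$, and
\begin{equation}\label{eq:comp}
  \|g\circ\Psi\|_\sigma\le C\|D\Psi\|_{L^\infty}^\sigma\|g\|_\sigma .
\end{equation}
Integration along the flow of a divergence-free field $v$ then gives, for $s\in\{\sigma-1,\sigma\}$,
\begin{equation}\label{eq:transport}
  \|g(t)\|_s\le Ce^{C\int_{t_0}^t\|\nabla v\|_{L^\infty}}
  \Big(\|g(t_0)\|_s+\int_{t_0}^t\|(\partial_t+v\cdot\nabla)g\|_s\Big).
\end{equation}
On an interval $I$ with left endpoint $t_0$, the heat equation satisfies
\begin{equation}\label{eq:heat}
  \|w\|_{E(I)}:=\|w\|_{L^\infty(I;\cB^{\sigma-1})}+\|w\|_{L^1(I;\cB^{\sigma+1})}
  \le C\|w(t_0)\|_{\sigma-1}+C\|(\partial_t-\Delta)w\|_{L^1(I;\cB^{\sigma-1})}.
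\end{equation}
Interpolation gives
\begin{equation}\label{eq:E}
  \|w\|_{L^2\cB^\sigma}+\|w\|_{L^{2/(1-\sigma)}L^r}+\|\nabla w\|_{L^1L^\infty}
  +|I|^{-\sigma/2}\|\nabla w\|_{L^1L^r}\le C\|w\|_{E(I)} .
\end{equation}
Finally,
\begin{equation}\label{eq:caloric}
  \|e^{t\Delta}W\|_{L^2(0,\infty;L^\infty)}+\|\nabla e^{t\Delta}W\|_{L^1(0,\infty;L^\infty)}
  \le C\|W\|_{\dot B^{-1}_{\infty,1}} .
\end{equation}

\subsection{Classical solutions and their flows}

For a constant vector $\beta\in\R^d$ we use the \emph{kinematic system}
\begin{equation}\label{eq:K}
  \partial_tv-\Delta v+\PP\diver(v\otimes v)=0,\qquad
  \partial_tZ+v\cdot\nabla Z=(\beta+Z)\cdot\nabla v .
\end{equation}
If $\Psi$ is the flow map from time $t_0$ to time $t$, Cauchy's formula for the two systems reads
\begin{equation}\label{eq:Cauchy}
  b(t)=\big(D\Psi\,b(t_0)\big)\circ\Psi^{-1},\qquad
  Z(t)=\big((D\Psi-I)\beta+D\Psi\,Z(t_0)\big)\circ\Psi^{-1}.
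\end{equation}
Divergence-free data in $H^\infty$ have unique local classical solutions. These continue as long as $\int\|\nabla u\|_{L^\infty}\dd t$ is finite. Indeed, \eqref{eq:Cauchy} then bounds $b$, and Moser's inequalities applied to $\nabla u$ and $b$ give
\[
  \frac{\mathrm d}{\mathrm dt}\|(u,b)\|_{H^k}^2+\|\nabla u\|_{H^k}^2
  \le C_k\big(\|\nabla u\|_{L^\infty}+\|b\|_{L^\infty}^2\big)\|(u,b)\|_{H^k}^2 .
\]
The same argument applies to \eqref{eq:K}.

\begin{lemma}[Velocity perturbations]\label{lem:NS}
For each $\Lambda>0$ there are $\delta_\Lambda,C_\Lambda>0$ with the following property. Let $v^a,w\in C(I;H^\infty)$ satisfy $\|v^a\|_{L^2(I;L^\infty)}+\|\nabla v^a\|_{L^1(I;L^\infty)}\le\Lambda$ and
\[
  \partial_tw-\Delta w+\PP\diver(v^a\otimes w+w\otimes v^a+w\otimes w)=f .
\]
If $\delta:=\|w(t_0)\|_{\sigma-1}+\|f\|_{L^1(I;\cB^{\sigma-1})}\le\delta_\Lambda$, then $\|w\|_{E(I)}\le C_\Lambda\delta$.
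\end{lemma}

\begin{proof}
Split $I$ into intervals $J$ on which both norms of $v^a$ are at most a small constant $\gamma$. The number of intervals depends only on $\Lambda$ and $\gamma$. By \eqref{eq:prod2}, H\"older's inequality and \eqref{eq:E},
\[
  \|v^a\otimes w\|_{L^1(J;\cB^\sigma)}\le C\gamma\|w\|_{E(J)},\qquad
  \|w\otimes w\|_{L^1(J;\cB^\sigma)}\le C\|w\|_{E(J)}^2 .
\]
Apply \eqref{eq:heat} and a continuity argument on each $J$ in turn.
\end{proof}

Together with the continuation criterion, this lemma turns an approximate Navier--Stokes solution with small residual and small initial error into a nearby classical solution on the same interval.

\begin{lemma}[Convergence of flows]\label{lem:flow}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\Psi_n$ be volume preserving and uniformly bi-Lipschitz, with $\Psi_n\to\Psi$ locally uniformly. If $g_n\to g$ in $\cB^\sigma$, then $g_n\circ\Psi_n^{\pm1}\to g\circ\Psi^{\pm1}$ in $\cB^\sigma$.
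\item[(b)] Let $v,v_n\in C([0,\tau];H^\infty)$ be odd and divergence free. Suppose that $t_n\to0$ and $\|v_n-v\|_{L^1(t_n,\tau;\cB^{\sigma+1})}\to0$. Let $\Phi$ be the flow of $v$ from $0$ to $\tau$, and $\Psi_n$ the flow of $v_n$ from $t_n$ to $\tau$. Then the $\Psi_n$ fix the origin, are uniformly bi-Lipschitz, and $\|D\Psi_n-D\Phi\|_\sigma\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:comp} and density we may assume $g_n=g\in C_c^\infty$. The compositions then converge in $L^r$ and are bounded in $W^{1,r}$, so \eqref{eq:interp} applies.

(b) Replace $v_n$ by zero for $t<t_n$. The flows $\Psi_{n,t}$ fix the origin and are uniformly bi-Lipschitz. Since $|v_n-v|\le|x|\,\|\nabla(v_n-v)\|_{L^\infty}$, they converge locally uniformly to $\Phi_t$. By (a) and dominated convergence, $(\nabla v_n)\circ\Psi_{n,t}\to(\nabla v)\circ\Phi_t$ in $L^1(0,\tau;\cB^\sigma)$. These are the coefficients of the linear equations for $D\Psi_{n,t}$ and $D\Phi_t$. Gronwall's inequality in the algebra $\cB^\sigma$ concludes the proof.
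\end{proof}

\subsection{Energy solutions}\label{sec:energy}

We call $(d,p,q)=(2,\infty,1)$ the \emph{exceptional case}. In that case put $U=e^{t\Delta}w_0$, and otherwise put $U=0$. Our data will ensure that $U\in L^1W^{1,\infty}\cap L^2L^\infty$, that $U\cdot\nabla U\in L^1L^2$, and that $u-U$ has initial value in $L^2$.

An \emph{energy solution} is a distributional solution of \eqref{eq:MHD} such that $v=u-U$ and $b$ are weakly continuous in $L^2$ and take the prescribed data, $\nabla v\in L^2L^2$, and for every $t$
\begin{equation}\label{eq:energy}
\begin{aligned}
  \tfrac12\|(v,b)(t)\|_{L^2}^2+\int_0^t\|\nabla v\|_{L^2}^2
  \le{}&\tfrac12\|(v,b)(0)\|_{L^2}^2\\
  &+\int_0^t\!\!\int\big[(b\cdot\nabla U)\cdot b-(v\cdot\nabla U)\cdot v-(U\cdot\nabla U)\cdot v\big].
\end{aligned}
\end{equation}
For $U=0$ this is the Leray--Hopf class. We measure the effect of a velocity perturbation $W$ on the energy by
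\[
  \cN(W)=\begin{cases}
  \|e^{t\Delta}W\cdot\nabla e^{t\Delta}W\|_{L^1(0,\infty;L^2)}&\text{in the exceptional case},\\
  \|W\|_{L^2}&\text{otherwise}.\end{cases}
\]
In both cases
\begin{equation}\label{eq:Nscale}
  \cN\big(\ell^{-1}W(\cdot/\ell)\big)=\ell^{d/2-1}\cN(W).
\end{equation}

\section{A strong magnetic sheet with small tension}\label{sec:sheet}

From now on $r=3d$ and $\sigma=1/3$, except in Section~\ref{sec:tension}, where $r\in(d,\infty)$ is arbitrary.

\begin{definition}\label{def:profile}
Fix $C_0\ge1$ and $\psi\in C_c^\infty(\R^d)$ with $\int\psi=0$. For $L,\kappa>0$, an \emph{$(L,\kappa)$-profile over $\beta$} is a classical solution $(v,Z)$ of \eqref{eq:K} on some interval $[0,\tau]$, with divergence-free data $(W,Z_0)\in C_c^\infty$, such that $B=\beta+Z(\tau)$ satisfies
\[
  \|Z(\tau)\|_{L^\infty}\le C_0L,\qquad
  \|v(\tau)\|_{\sigma-1}+\|B\cdot\nabla B\|_{\sigma-1}\le\kappa,\qquad
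  \Big|\int B(y_*+\lambda y)\psi(y)\dd y\Big|\ge L
\]
for some $y_*\in\R^d$ and $\lambda>0$.
\end{definition}

\begin{proposition}[Profiles from small velocities]\label{prop:profile}
Let $X$ be as in \eqref{eq:X} and let $\beta\ne0$. There is a choice of $(C_0,\psi)$ such that for all $L,\kappa>0$ there is an $(L,\kappa)$-profile over $\beta$ with $Z_0=0$ and $\|W\|_X\le\kappa$. If $d=2$, one may also require $\cN(W)\le\kappa$.
\end{proposition}

System \eqref{eq:K} is rotation invariant and linear in $(\beta,Z)$. For the rest of this section we therefore take $\beta=e_1$ and $Z_0=0$, and we write $x=(x_1,x')$.

\subsection{A shear along the field lines}

\begin{lemma}[Dyadic superposition]\label{lem:sum}
Let $V^0=\PP\diver Q$ with $Q\in C_c^\infty$, let $S\ge1$, and set
\begin{equation}\label{eq:VN}
  V_N=\frac SN\sum_{j=1}^N2^jV^0(2^j\cdot).
\end{equation}
Let $V_N'\in H^\infty$ be divergence free with $\|V_N'-V_N\|_{\sigma-1}\to0$. For large $N$, the Navier--Stokes solution $v_N$ with datum $V_N'$ is global and classical, and $\|v_N-e^{t\Delta}V_N\|_{E(0,\infty)}\to0$.
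\end{lemma}

\begin{proof}
We have $\|V_N\|_{\sigma-1}\le S\|V^0\|_{\sigma-1}$. Hence $v^a=e^{t\Delta}V_N$ satisfies the hypothesis of Lemma~\ref{lem:NS} with $\Lambda$ independent of $N$. Since $V^0\in\cB^\sigma\cap\cB^{\sigma-2}$, we have $\|e^{t\Delta}V^0\|_\sigma\le C(1+t)^{-1}$. The residual of $v^a$ in $L^1\cB^{\sigma-1}$ is thus at most
\[
  C\|v^a\|_{L^2\cB^\sigma}^2
  \le\frac{CS^2}{N^2}\sum_{j,k=1}^N\int_0^\infty\frac{2^{j+k}\dd t}{(1+4^jt)(1+4^kt)}
  \le\frac{CS^2}{N^2}\sum_{j,k=1}^N\frac{1+|j-k|}{2^{|j-k|}}\le\frac{CS^2}N .
\]
Lemma~\ref{lem:NS} applies.
\end{proof}

For $0<\theta<1$ write $g_\theta(x)=g(\theta x_1,x')$. Fix an even $h\in C_c^\infty$ that equals $x_1x_2^3/6$ near the origin, and define
\[
  R^0=\theta^{-1}\Delta^2h_\theta,\qquad
  Y=\theta^{-1}\big(\Delta\partial_1h_\theta\,e_1-\nabla\partial_1^2h_\theta\big)
   =\big((\Delta'\partial_1h)_\theta,\ -\theta(\nabla'\partial_1^2h)_\theta\big).
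\]
Then $Y$ is odd and divergence free, $R^0$ is even, and
\begin{equation}\label{eq:V0}
  V^0:=-\Delta Y=-\PP\diver(R^0\,e_1\otimes e_1)\in C_c^\infty .
\end{equation}
Near the origin, $Y=x_2e_1$ and $R^0=0$. Put $F_S=I+S\,e_1\otimes e_2$.

\begin{lemma}[Large shear with negligible magnetic response]\label{lem:shear}
Given $S\ge1$ and $\eta>0$, there is $\theta$ with the following property. Define $V_N$ by \eqref{eq:VN} and \eqref{eq:V0}, and let $V_N'$ be odd and as in Lemma~\ref{lem:sum}. For every large $N$ there is $\tau>0$ such that the solution $(v,Z)$ of \eqref{eq:K} with data $(V_N',0)$, and its flow $\Phi$ at time $\tau$, satisfy
\[
  \|v(\tau)\|_{\sigma-1}+\|Z(\tau)\|_\sigma+|D\Phi(0)-F_S|\le\eta,\qquad
  \|D\Phi\|_{L^\infty}+\|D\Phi^{-1}\|_{L^\infty}\le CS .
\]
Here $C$ depends only on $d$ and $h$.
\end{lemma}

\begin{proof}
For $g\in C_c^\infty$ we have, uniformly in $\theta$,
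\[
  \int_0^\infty\|\Delta e^{t\Delta}g_\theta\|_{L^\infty}\dd t\le C_g,\qquad
  \int_0^\infty\|\Delta e^{t\Delta}g_\theta\|_\sigma\dd t\le C\|g_\theta\|_\sigma\le C_g\theta^{-1/r}.
\]
For the first bound, the integrand is at most $\|\Delta g_\theta\|_{L^\infty}$. Integrating the kernel in $x_1$ shows that it is also at most $C_gt^{-(d+1)/2}$.

The entries $\partial_kY_1$ with $k\ge2$ have the form $g_\theta$. Every other entry of $\nabla Y$ has the form $\theta g_\theta$ or $\theta^2g_\theta$. Let $\zeta=(0,\nabla'(e^{t\Delta}V_N)_1)$, and take $N$ so large that $\|v-e^{t\Delta}V_N\|_{E(0,\infty)}\le\theta$. Scale invariance and the triangle inequality give, on $(0,\infty)$,
\begin{equation}\label{eq:shear}
\begin{aligned}
  \|\zeta\|_{L^1L^\infty}&\le CS,&\qquad
  \|\nabla v-e_1\otimes\zeta\|_{L^1L^\infty}&\le CS\theta,\\
  \|\nabla v\|_{L^1\cB^\sigma}&\le CS\theta^{-1/r},&
  \|\partial_1v\|_{L^1\cB^\sigma}&\le CS\theta^{1-1/r}.
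\end{aligned}
\end{equation}
Since $\int_0^\infty e^{t\Delta}V^0\dd t=Y$, we also have $\int_0^\infty\zeta(t,0)\dd t=Se_2$.

Let $C_S$ denote constants that depend on $S$ but not on $\theta,N,\tau$. The first line of \eqref{eq:shear} gives $\|\nabla v\|_{L^1L^\infty}\le CS$ and $\|\partial_1v\|_{L^1L^\infty}\le CS\theta$. Hence $\|Z\|_{L^\infty L^\infty}\le C_S\theta$. By \eqref{eq:transport}, \eqref{eq:prod1} and Gronwall's inequality,
\[
  \|Z(\tau)\|_\sigma\le C_S\big(\|\partial_1v\|_{L^1\cB^\sigma}
  +\|Z\|_{L^\infty L^\infty}\|\nabla v\|_{L^1\cB^\sigma}\big)\le C_S\theta^{1-1/r}.
\]
The product of two matrices of the form $e_1\otimes\zeta$ with $\zeta\perp e_1$ is zero. The equation for the flow gradient therefore yields, uniformly in $x$,
\[
  \Big|D\Phi(x)-I-e_1\otimes\int_0^\tau\zeta(t,\Phi_t(x))\dd t\Big|\le C_S\theta .
\]
For small $\theta$ this bounds $D\Phi$ and its inverse by $CS$. Since $v$ is odd, $\Phi_t(0)=0$. Finally, $\|v(\tau)\|_{\sigma-1}\le\|e^{\tau\Delta}V_N\|_{\sigma-1}+\theta$. It remains to take $\theta$ small, then $N$ large, then $\tau$ large.
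\end{proof}

\subsection{A transverse seed}

Fix a nonzero radial $\phi\in C_c^\infty(\R^d)$ and set
\[
  Y_0=(\partial_2\phi,-\partial_1\phi,0,\dots,0),\qquad H=\partial_1Y_0,\qquad
  A_{c,\mu}=-c\mu^{-1}(\Delta Y_0)(\cdot/\mu).
\]
The error in the next lemma is polynomial in the deformation $M$. This is essential, because we shall take $c$ of order $1/M$.

\begin{lemma}[Deformation of the seed]\label{lem:seed}
There are $c_1,C>0$, depending only on $d$ and $\phi$, with the following property. Let $(v,Z)$ be a classical solution of \eqref{eq:K} on $[0,\tau]$ with data $(V,0)$, where $V$ is odd. Let $\Phi$ be its flow at time $\tau$, put $F=D\Phi(0)$, and suppose that $\|D\Phi^{\pm1}\|_{L^\infty}\le M$. For $0<c\le c_1$ and small $\mu$, the solution $(v_\mu,Z_\mu)$ with data $(V+A_{c,\mu},0)$ is classical on $[0,\tau]$. Moreover, $\|v_\mu(\tau)-v(\tau)\|_{\sigma-1}\to0$ as $\mu\to0$, and
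\[
  \limsup_{\mu\to0}\big\|Z_\mu(\tau)-Z(\tau)-cFH(F^{-1}\cdot/\mu)\big\|_\sigma\le Cc^2M^{1+\sigma}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the velocity.} By Lemma~\ref{lem:NS}, the datum $-c\Delta Y_0$ has a global Navier--Stokes solution $y$ with
\[
  \|y+c\Delta e^{t\Delta}Y_0\|_{E(0,\infty)}\le Cc^2 .
\]
Its nonlinear term lies in $L^1(0,\infty;\cB^{\sigma-1})$. Duhamel's formula and dominated convergence then give $\|y\|_{E(s,\infty)}\to0$ as $s\to\infty$.

Put $y_\mu=\mu^{-1}y(t/\mu^2,x/\mu)$. The residual of $v+y_\mu$ in $L^1(0,\tau;\cB^{\sigma-1})$ is at most $C\|v\|_{L^\infty\cB^\sigma}$ times
\[
  \|y_\mu\|_{L^1(0,\tau;\cB^\sigma)}
  \le\mu^{1/2}\|y\|_{L^2(0,\infty;\cB^\sigma)}+\tau^{1/2}\|y\|_{L^2(1/\mu,\infty;\cB^\sigma)},
\]
which tends to zero. So $v_\mu$ is classical and $\|v_\mu-v-y_\mu\|_{E(0,\tau)}\to0$. For small $\mu$ it follows that
\begin{equation}\label{eq:phases}
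  \|v_\mu-e^{t\Delta}A_{c,\mu}\|_{L^1(0,\mu;\cB^{\sigma+1})}\le Cc^2,\qquad
  \|v_\mu\|_{L^1(0,\mu;\cB^{\sigma+1})}\le Cc,
\end{equation}
and that $\|v_\mu-v\|_{E(\mu,\tau)}\to0$.

\emph{Step 2: the field at time $t=\mu$.} Let $G(t)=c(1-e^{t\Delta})[H(\cdot/\mu)]$. Then $\partial_tG=\partial_1e^{t\Delta}A_{c,\mu}$ and $\|G\|_\sigma\le Cc$, and
\[
  (\partial_t+v_\mu\cdot\nabla)(Z_\mu-G)=(Z_\mu-G)\cdot\nabla v_\mu
  +\partial_1(v_\mu-e^{t\Delta}A_{c,\mu})+G\cdot\nabla v_\mu-v_\mu\cdot\nabla G .
\]
Oddness gives $|v_\mu|\le|x|\,\|\nabla v_\mu\|_{L^\infty}$. By \eqref{eq:interp},
\[
  \|v_\mu\cdot\nabla G\|_\sigma\le C\|\nabla v_\mu\|_{L^\infty}
  \big\||x|\nabla G\big\|_{L^r}^{1-\sigma}
  \big(\|\nabla G\|_{L^r}+\big\||x|\nabla^2G\big\|_{L^r}\big)^\sigma
  \le Cc\|\nabla v_\mu\|_{L^\infty}.
\]
In the last step, the product of norms of $G$ is dilation invariant. It is bounded uniformly in time because $x_ke^{t\Delta}=e^{t\Delta}x_k-2t\partial_ke^{t\Delta}$.

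Let $\cE_\mu=Z_\mu(\mu)-cH(\cdot/\mu)$. From \eqref{eq:transport}, \eqref{eq:phases} and $\|e^{\Delta/\mu}H\|_\sigma\to0$ we obtain the first of the bounds
\begin{equation}\label{eq:Emu}
  \limsup_{\mu\to0}\|\cE_\mu\|_\sigma\le Cc^2,\qquad \|\cE_\mu\|_{L^r}\to0 .
\end{equation}
The second follows from $\|Z_\mu(\mu)\|_{L^r}\le C\|\nabla v_\mu\|_{L^1(0,\mu;L^r)}$ and \eqref{eq:E} applied to $v_\mu-v$.

\emph{Step 3: transport to time $\tau$.} Let $\Psi_\mu$ be the flow of $v_\mu$ from $\mu$ to $\tau$. Lemma~\ref{lem:flow} and \eqref{eq:Cauchy} give, in $\cB^\sigma$,
\[
  Z_\mu(\tau)=Z(\tau)+c\big(D\Phi\,H(\cdot/\mu)\big)\circ\Psi_\mu^{-1}
  +(D\Phi\,\cE_\mu)\circ\Psi_\mu^{-1}+o(1).
\]
By \eqref{eq:prod2}, \eqref{eq:comp} and \eqref{eq:Emu}, the norm of the third term has upper limit at most $Cc^2M^{1+\sigma}$. After dilation, the second term becomes $c(D\Phi(\mu\,\cdot)H)\circ\widetilde\Psi_\mu^{-1}$, where $\widetilde\Psi_\mu(x)=\mu^{-1}\Psi_\mu(\mu x)$. Now $\widetilde\Psi_\mu(x)\to Fx$ locally uniformly, and $D\Phi(\mu\,\cdot)H\to FH$ in $W^{1,r}$. By Lemma~\ref{lem:flow}(a), the limit is $cFH\circ F^{-1}$.
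\end{proof}

\subsection{Replacing a stress by one carrier wave}

Let $e$ be a unit vector and let $a\in C_c^\infty(\R^d;\R^d)$ satisfy $a\cdot e=0$. Define $P=\frac14\PP\diver(a\otimes a)$ and
\[
  U_K=\diver\big[(a\otimes e-e\otimes a)\cos(Ke\cdot x)\big]
  =-Ka\sin(Ke\cdot x)+(e\cdot\nabla a-e\diver a)\cos(Ke\cdot x).
\]
The field $U_K$ is divergence free and compactly supported.

\begin{lemma}[Carrier wave]\label{lem:carrier}
Let $v$ be a classical Navier--Stokes solution on $[0,\tau]$, and let $v_K$ be the solution with datum $v(0)+P+U_K$. As $K\to\infty$:
\begin{enumerate}
\item[(i)] $\limsup\|U_K\|_{\dot B^{-1}_{\infty,1}}\le C_d\|a\|_{L^\infty}$.
\item[(ii)] $v_K$ is classical on $[0,\tau]$, and $\|v_K-v-e^{-K^2t}U_K-e^{-2K^2t}P\|_{E(0,\tau)}=O(K^{\sigma-1})$.
\item[(iii)] If $e=e_2$, $a$ is even and $v$ is odd, then the corresponding solutions of \eqref{eq:K} with zero magnetic data satisfy $\|Z_K(\tau)-Z(\tau)\|_\sigma\to0$.
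\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in C_c^\infty$ put $g^K=ge^{iKe\cdot x}$. Then
\begin{equation}\label{eq:osc}
  g^K=(iK)^{-1}\big[e\cdot\nabla(g^K)-(e\cdot\nabla g)^K\big].
\end{equation}

(i) For $2^j>K$ we have $\|\lp_jg^K\|_{L^\infty}\le C2^{-j}(K\|g\|_{L^\infty}+C_g)$. For $2^j\le K$, \eqref{eq:osc} gives
\[
  \|\lp_jg^K\|_{L^\infty}\le CK^{-1}\big(2^j\|g\|_{L^\infty}+C_g\min\{1,2^{jd}\}\big).
\]
Thus $\|g^K\|_{\dot B^0_{\infty,1}}\le C\|g\|_{L^\infty}+C_gK^{-1}\log K$, which implies (i).

(ii) By \eqref{eq:interp} and \eqref{eq:osc}, $\|g^K\|_s\le C_gK^s$ for $s\in\{\sigma-1,\sigma\}$. The field $(K^2+\Delta)U_K$ is a finite sum of terms $K^jg^{\pm K}$ with $j\le2$. The tensor $U_K\otimes U_K$ equals $K^2\sin^2(Ke\cdot x)\,a\otimes a$ up to terms $K^jg^{nK}$ with $j\le1$ and $|n|\le2$. Since $a\cdot e=0$,
\[
  \diver\big(\sin^2(Ke\cdot x)\,a\otimes a\big)=\tfrac12\big(1-\cos(2Ke\cdot x)\big)\diver(a\otimes a).
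\]
Consequently
\[
  \|(K^2+\Delta)U_K\|_{\sigma-1}+\|\PP\diver(U_K\otimes U_K)-2K^2P\|_{\sigma-1}+\|U_K\|_\sigma\le CK^{1+\sigma}.
\]
Let $v^a=v+e^{-K^2t}U_K+e^{-2K^2t}P$. The time derivative of its last term cancels the mean stress $2K^2e^{-2K^2t}P$. Estimating the cross terms in the algebra $\cB^\sigma$, we find that the residual of $v^a$ is at most $CK^{1+\sigma}e^{-K^2t}$ in $\cB^{\sigma-1}$. Its time integral is $O(K^{\sigma-1})$. The norms $\|v^a\|_{L^2L^\infty}$ and $\|\nabla v^a\|_{L^1L^\infty}$ are bounded independently of $K$, so Lemma~\ref{lem:NS} gives (ii).

(iii) Write $v_K=e^{-K^2t}U_K+\widetilde v$. The phase does not depend on $x_1$. By this and (ii), on the interval $[0,1/K]$ both $\partial_1v_K$ and $\nabla\widetilde v$ are $O(K^{\sigma-1})$ in $L^1(\cB^\sigma\cap L^r)$. Also $\|\nabla v_K\|_{L^1L^\infty}\le C$. Hence $\|Z_K\|_{L^r}\le CK^{\sigma-1}$ on this interval, and \eqref{eq:prod2} gives
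\[
  \|Z_K\cdot\nabla(e^{-K^2t}U_K)\|_\sigma\le CK^2e^{-K^2t}\big(\|Z_K\|_\sigma+K^{2\sigma-1}\big).
\]
By \eqref{eq:transport} and Gronwall's inequality, $\|Z_K(1/K)\|_\sigma\le CK^{2\sigma-1}$, which tends to zero. By (ii), $\|v_K-v\|_{E(1/K,\tau)}\to0$. Since $v_K$ is odd, Lemma~\ref{lem:flow} and \eqref{eq:Cauchy} prove (iii).
\end{proof}

\subsection{Construction of the profile}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
The function $H_2=-\partial_1^2\phi$ is not constant on the $x_1$-axis. We can therefore fix $\psi\in C_c^\infty$ with $\int\psi=0$ and $\int H_2(-y_2e_1)\psi(y)\dd y=2$. Let $S$ be large, put $c=L/S$, and define the model sheet
\[
  Z_S=c\,F_SH\circ F_S^{-1},\qquad B_S=e_1+Z_S=F_S(e_1+cH)\circ F_S^{-1}.
\]

\emph{Step 1: the model sheet.} We have $\|Z_S\|_{L^\infty}\le CL$, and $\|Z_S\|_\sigma\le CLS^\sigma$ by \eqref{eq:comp}. As $S\to\infty$,
\begin{equation}\label{eq:limit}
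  Z_S(y/S)\to L\,H_2(-y_2e_1)\,e_1\qquad\text{locally uniformly}.
\end{equation}
The tension is $B_S\cdot\nabla B_S=F_S(c\,\partial_1H+c^2H\cdot\nabla H)\circ F_S^{-1}$. The chain rule gives
\[
  S\,(\partial_1H)\circ F_S^{-1}=(\partial_2H)\circ F_S^{-1}-\partial_2(H\circ F_S^{-1}).
\]
Using \eqref{eq:interp} and \eqref{eq:comp}, we deduce
\begin{equation}\label{eq:tension}
  \|B_S\cdot\nabla B_S\|_{\sigma-1}\le CLS^{\sigma-1}+CL^2S^{-1}.
\end{equation}

\emph{Step 2: reaching the model sheet.} We claim that for each large $S$ there is a classical solution of \eqref{eq:K} on some $[0,\tau]$, with data $(W,0)$ and $W\in C_c^\infty$, such that for some $\mu$
\begin{equation}\label{eq:reach}
  \|W\|_X+\|v(\tau)\|_{\sigma-1}\le Cc,\qquad
  \|Z(\tau)-Z_S(\cdot/\mu)\|_\sigma\le CL^2S^{\sigma-1},
\end{equation}
and such that $\cN(W)\le Cc$ if $d=2$.

Choose $\eta\le\min\{c,L^2S^{\sigma-1}\}$ so small that $|F-F_S|\le\eta$ implies $\|cFH\circ F^{-1}-Z_S\|_\sigma\le L^2S^{\sigma-1}$. Take $\theta$ from Lemma~\ref{lem:shear}. Apply that lemma with $N$ large, and then Lemma~\ref{lem:seed} with $M=CS$ and $\mu$ small. Since $c^2S^{1+\sigma}=L^2S^{\sigma-1}$, the datum $V_N'+A_{c,\mu}$ satisfies the bounds on $v(\tau)$ and $Z(\tau)$ in \eqref{eq:reach}. Also $\|A_{c,\mu}\|_X\le Cc$. It remains to specify $V_N'$.

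Suppose first that $q>1$. By embedding we may assume $X=\dot B^{d-1}_{1,q}$ with $1<q\le2$; then $X\subset L^2$ if $d=2$. Take $V_N'=V_N$ and $W=V_N+A_{c,\mu}$. Young's inequality for sequences gives
\[
  \|V_N\|_X\le SN^{1/q-1}\|V^0\|_{\dot B^{d-1}_{1,1}},
\]
which is at most $c$ for large $N$. This proves the claim.

Suppose next that $X=\dot B^{-1}_{\infty,1}$. Let $R_N=\frac SN\sum_{j=1}^NR^0(2^j\cdot)$. Since $R^0$ is supported in an annulus, the summands have bounded overlap. With constants depending on $S$ and $\theta$, we obtain $\|R_N\|_{L^\infty}=O(N^{-1})$, and $\|\nabla R_N\|_{L^2}=O(N^{-1/2})$ if $d=2$. Let $\chi\in C_c^\infty$ be even and equal to $1$ on a ball about the origin containing $\supp R^0$. For large $N$ set
\[
  e=e_2,\qquad a=2\chi\,(N^{-1/2}+R_N)^{1/2}e_1,\qquad
  V_N'=-P=V_N-N^{-1/2}\PP\diver(\chi^2e_1\otimes e_1).
\]
This choice is admissible in Lemma~\ref{lem:shear}. Moreover $\|a\|_{L^\infty}=O(N^{-1/4})$, and $\|\nabla a\|_{L^2}=O(N^{-1/4})$ if $d=2$. We take $N$ so large that these quantities are at most $c$.

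After fixing $\mu$, apply Lemma~\ref{lem:carrier} to the solution with datum $V_N'+A_{c,\mu}$. For large $K$ it shows that
\[
  W=(V_N'+A_{c,\mu})+P+U_K=A_{c,\mu}+U_K\in C_c^\infty
\]
satisfies \eqref{eq:reach}. If $d=2$, the second component satisfies $\|W_2\|_{L^2}\le Cc$. For $U=e^{t\Delta}W$ we have $\partial_1U=(-\partial_2U_2,\partial_1U_2)$. By \eqref{eq:caloric},
\[
  \cN(W)\le\|U_1\|_{L^2L^\infty}\|\nabla U_2\|_{L^2L^2}+\|U_2\|_{L^\infty L^2}\|\partial_2U\|_{L^1L^\infty}
  \le C\|W\|_X\|W_2\|_{L^2}\le Cc .
\]
The claim follows in this case too.

\emph{Step 3: conclusion.} Let $B=e_1+Z(\tau)$. Write $B\cdot\nabla B=\diver(B\otimes B-e_1\otimes e_1)$ and use the algebra property. Then \eqref{eq:tension} and \eqref{eq:reach} give
\[
  \|B\cdot\nabla B\|_{\sigma-1}\le C_LS^{2\sigma-1}=C_LS^{-1/3},
\]
with $C_L$ independent of $S$. The error in \eqref{eq:reach} tends to zero in $L^\infty$. Hence $\|Z(\tau)\|_{L^\infty}\le C_0L$ for large $S$, with $C_0$ independent of $L$. By \eqref{eq:limit}, $\int B(\mu y/S)\psi(y)\dd y\to2Le_1$. Taking $S$ large proves the proposition.
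\end{proof}

\section{Stability controlled by the magnetic tension}\label{sec:tension}

The sheet is large in $\cB^\sigma$, so the usual perturbation theory does not apply to it. The estimate below only requires a bound in $L^\infty$. In this section $r\in(d,\infty)$ is arbitrary.

\begin{lemma}[Products with controlled divergence]\label{lem:striated}
Let $A\in H^\infty$ be a vector field and $h\in H^\infty$ a scalar. For $(r_1,r_2)=(\infty,r)$ or $(r,\infty)$,
\[
  \|\diver(Ah)\|_{\sigma-1}\le C\|\diver A\|_{\sigma-1}\|h\|_{L^\infty}+C\|A\|_{L^{r_1}}\|h\|_{\dot B^\sigma_{r_2,1}} .
\]
\end{lemma}

\begin{proof}
Let $T$ and $R$ be Bony's paraproduct and remainder \cite[Section~2.6]{BCD}. Then
\[
  \diver(Ah)=T_h\diver A+T_{\partial_kh}A_k+\diver\big(T_Ah+R(A,h)\big).
\]
The first term is bounded by $C\|h\|_{L^\infty}\|\diver A\|_{\sigma-1}$. Because $\sigma-1<0$, the second is bounded by $C\|\nabla h\|_{\dot B^{\sigma-1}_{r_2,1}}\|A\|_{L^{r_1}}$. Because $\sigma>0$, we have $\|T_Ah+R(A,h)\|_\sigma\le C\|A\|_{L^{r_1}}\|h\|_{\dot B^\sigma_{r_2,1}}$.
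\end{proof}

\begin{proposition}[Stability under bounded magnetic perturbations]\label{prop:stability}
Let $(\bar u,\bar b)$ be a classical solution on $[0,T]$ and let $M>0$. There are $\kappa_0,C_*>0$ with the following property. Let $(u,b)$ be a classical solution starting at a time $t_0\in[0,T)$, and put
\[
  \cD(t)=\|u-\bar u\|_{\sigma-1}+\|b\cdot\nabla b-\bar b\cdot\nabla\bar b\|_{\sigma-1}+\|b-\bar b\|_{L^r}.
\]
If $\|b(t_0)\|_{L^\infty}\le M$ and $\cD(t_0)\le\kappa_0$, then $(u,b)$ is classical on $[t_0,T]$, and
\[
  \|u-\bar u\|_{E(t_0,T)}\le C_*\cD(t_0),\qquad \|b\|_{L^\infty((t_0,T)\times\R^d)}\le C_* .
\]
\end{proposition}

\begin{proof}
Constants may depend on $M$, $T$, $r$ and the reference solution. Put $G=b\otimes b$ and $f=\diver G=b\cdot\nabla b$, and define $\bar G,\bar f$ likewise. Let
\[
  w=u-\bar u,\qquad z=b-\bar b,\qquad g=f-\bar f,\qquad D_t=\partial_t+u\cdot\nabla .
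\]
The induction equation says that $D_t$ commutes with $b\cdot\nabla$. Hence $D_tf=(b\cdot\nabla)^2u=\partial_k(G_{mk}\partial_mu)$. Subtracting the equations of the reference solution gives
\begin{align}
  &\partial_tw-\Delta w+\PP\diver(\bar u\otimes w+w\otimes\bar u+w\otimes w)=\PP g,\label{eq:w}\\
  &D_tg=\partial_k(G_{mk}\partial_mw)+\partial_k\big((G-\bar G)_{mk}\partial_m\bar u\big)-\diver(\bar f\otimes w),\label{eq:g}\\
  &D_tz=b\cdot\nabla w+z\cdot\nabla\bar u-w\cdot\nabla\bar b .\label{eq:z}
\end{align}

Suppose that $\cD\le\kappa_1$ on $[t_0,t]$, where $\kappa_1\le1$ is small enough for Lemma~\ref{lem:NS} to apply to \eqref{eq:w}. Then
\begin{equation}\label{eq:wE}
  \|w\|_{E(t_0,t)}\le C\cD(t_0)+C\int_{t_0}^t\cD .
\end{equation}
In particular $\|\nabla u\|_{L^1L^\infty}\le C$, so $\|b\|_{L^\infty}\le C$ by \eqref{eq:Cauchy}. It follows that $\|G\|_{L^\infty}\le C$ and $\|G-\bar G\|_{L^r}\le C\|z\|_{L^r}$. Also $\|f\|_{\sigma-1}\le C$.

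Apply Lemma~\ref{lem:striated} with $(\infty,r)$ to the first term of \eqref{eq:g}, and with $(r,\infty)$ to the second. Estimate \eqref{eq:z} directly. This gives
\begin{align*}
  \|D_tg\|_{\sigma-1}&\le C\big(\|w\|_{\sigma+1}+\|w\|_\sigma+\|g\|_{\sigma-1}+\|z\|_{L^r}\big),\\
  \|D_tz\|_{L^r}&\le C\big(\|w\|_{W^{1,r}}+\|z\|_{L^r}\big).
\end{align*}
By \eqref{eq:transport}, \eqref{eq:E} and \eqref{eq:wE},
\[
  \cD(t)\le C\cD(t_0)+C\int_{t_0}^t\cD .
\]
Thus $\cD(t)\le Ce^{CT}\cD(t_0)$, which is at most $\kappa_1/2$ if $\kappa_0$ is small. The continuity of $\cD$ and the continuation criterion complete the proof.
\end{proof}

\section{Insertion of a profile and persistence of the lower bound}\label{sec:insert}

Let $(\bar u,\bar b)$ be a classical solution on $[0,T]$. Fix $x_0\in\R^d$ and put $\beta=\bar b(0,x_0)$. Given a profile $(v,Z)$ over $\beta$ on $[0,\tau]$, let $(u,b)$ solve \eqref{eq:MHD} with data
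\begin{equation}\label{eq:data}
  u(0)=\bar u(0)+\ell^{-1}W\Big(\frac{\cdot-x_0}\ell\Big),\qquad
  b(0)=\bar b(0)+Z_0\Big(\frac{\cdot-x_0}\ell\Big).
\end{equation}

\subsection{The initial layer}

\begin{lemma}[Kinematic limit]\label{lem:layer}
For small $\ell$, the solution $(u,b)$ is classical on $[0,\ell^2\tau]$. As $\ell\to0$, the pair
\[
  (v^\ell,Z^\ell)(s,y)=\big(\ell(u-\bar u),\,b-\bar b\big)(\ell^2s,x_0+\ell y)
\]
converges to $(v,Z)$ in $C([0,\tau];H^k)$ for every $k$, and $\|v^\ell-v\|_{E(0,\tau)}\to0$.
\end{lemma}

\begin{proof}
Put $(\bar u^\ell,\bar b^\ell)(s,y)=(\ell\bar u,\bar b)(\ell^2s,x_0+\ell y)$. The fields $\bar u^\ell$ and $\nabla\bar b^\ell$ are $O(\ell)$ in every $W^{k,\infty}$. The field $\bar b^\ell$ is bounded and tends to $\beta$ locally uniformly. The rescaled equations are
\begin{align*}
  &\partial_sv^\ell-\Delta v^\ell+\PP\diver(v^\ell\otimes v^\ell+\bar u^\ell\otimes v^\ell+v^\ell\otimes\bar u^\ell)
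   =\ell^2\PP\diver\Sigma^\ell,\\
  &\partial_sZ^\ell+(\bar u^\ell+v^\ell)\cdot\nabla Z^\ell+v^\ell\cdot\nabla\bar b^\ell
   =(\bar b^\ell+Z^\ell)\cdot\nabla v^\ell+Z^\ell\cdot\nabla\bar u^\ell,
\end{align*}
where $\Sigma^\ell=Z^\ell\otimes Z^\ell+\bar b^\ell\otimes Z^\ell+Z^\ell\otimes\bar b^\ell$.

The pair $(v,Z)$ has the same data and solves these equations up to a residual $\mathcal R^\ell$, which tends to zero in $L^2(0,\tau;H^k)$. Indeed, $(\bar b^\ell-\beta)\cdot\nabla v\to0$ by dominated convergence, and all other terms are $O(\ell)$.

Let $k>d/2+1$ and $(w,z)=(v^\ell-v,Z^\ell-Z)$. As long as $\|(w,z)\|_{H^k}\le1$, the $H^k$ energy estimate gives
\[
  \frac{\mathrm d}{\mathrm ds}\|(w,z)\|_{H^k}^2+\|\nabla w\|_{H^k}^2\le C\|(w,z)\|_{H^k}^2+\|\mathcal R^\ell\|_{H^k}^2,
\]
with $C$ independent of $\ell$. Here the transport of $z$ is handled by the usual commutator estimate, and the terms containing $k+1$ derivatives of $w$ are absorbed by the dissipation. Gronwall's inequality and the continuation criterion give existence and convergence in $H^k$. The tensors in the momentum equation then converge in $C([0,\tau];\cB^\sigma)$, and \eqref{eq:heat} gives convergence in $E$.
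\end{proof}

\subsection{Transport of the test function}

\begin{proposition}[Persistence]\label{prop:persist}
Fix $(C_0,\psi)$ and $0<\eps<T$. There are $L,\kappa>0$ such that the following holds for every $(L,\kappa)$-profile over $\beta$ and every sufficiently small $\ell$, depending on the profile.
\begin{enumerate}
\item[(i)] The solution with data \eqref{eq:data} is classical on $[0,T]$. Its flow $\Phi_t$ and the flow $\bar\Phi_t$ of $\bar u$ satisfy $|\Phi_t-\bar\Phi_t|<\eps$ on $[0,T]\times\R^d$. Also $\|u(t)-\bar u(t)\|_{\dot B^{-1}_{\infty,1}}<\eps$ for $t\in[\eps,T]$.
\item[(ii)] There are mean-zero functions $\varphi_t\in C_c^\infty$, $t\in[\eps,T]$, supported within distance $\eps$ of $\bar\Phi_t(x_0)$, such that
\[
  \|\varphi_t\|_{\dot B^0_{1,1}}\le1,\qquad \sup_t\|\varphi_t\|_{L^2}<\infty,\qquad
  \Big|\int b(t)\varphi_t\dd x\Big|>\eps^{-1}.
\]
\end{enumerate}
\end{proposition}

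\begin{proof}
Constants $\bar C$ depend only on the reference solution, $T$, $C_0$ and $\psi$. Constants $C_L$ may also depend on $L$. Neither depends on $\kappa$, the profile or $\ell$. The symbol $o(1)$ refers to $\ell\to0$ for a fixed profile.

Let $t_0=\ell^2\tau$, which is less than $\eps$ for small $\ell$. By Lemma~\ref{lem:layer},
\[
  \|b(t_0)\|_{L^\infty}\le\|\bar b\|_{L^\infty L^\infty}+C_0L+1,\qquad \|(b-\bar b)(t_0)\|_{L^r}=o(1).
\]
Also $\Sigma^\ell(\tau)\to B\otimes B-\beta\otimes\beta$ in $\cB^\sigma$. By scale invariance, $\cD(t_0)\le\kappa+o(1)$. If $\kappa$ is small in terms of $L$, Proposition~\ref{prop:stability} gives a classical solution on $[0,T]$ with
\[
  \|u-\bar u\|_{E(t_0,T)}\le C_L\kappa\le1 .
\]
Since $\|u-\bar u\|_{L^1(0,t_0;L^\infty)}=o(1)$, part (i) follows once $C_L\kappa$ is small.

Let $\Psi_t$ and $\bar\Psi_t$ be the flows of $u$ and $\bar u$ from $t_0$ to $t$. Both are $\bar C$-bi-Lipschitz. Because $\nabla^2\bar u$ is bounded, Gronwall's inequality gives $\|\Psi_t-\bar\Psi_t\|_{W^{1,\infty}}\le C_L\kappa$. Set $x_*=x_0+\ell y_*$, $\varrho=\ell\lambda$, $A_t=D\bar\Psi_t(x_*)$, and
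\[
  \widetilde\varphi_t(x)=\varrho^{-d}\psi\big(\varrho^{-1}A_t^{-1}(x-\Psi_t(x_*))\big).
\]
Since $\psi$ has mean zero and $|A_t^{\pm1}|\le\bar C$, we have $\|\widetilde\varphi_t\|_{\dot B^0_{1,1}}\le\bar C$. Its $L^2$ norm is $\varrho^{-d/2}\|\psi\|_{L^2}$. Its support lies within $C_L\kappa+o(1)$ of $\bar\Phi_t(x_0)$.

Substitute $x=\Psi_t(x_*+\varrho y)$ and use \eqref{eq:Cauchy}:
\[
  \int b(t)\widetilde\varphi_t\dd x=\int D\Psi_t(x_*+\varrho y)\,b(t_0,x_*+\varrho y)\,
  \psi\Big(A_t^{-1}\frac{\Psi_t(x_*+\varrho y)-\Psi_t(x_*)}\varrho\Big)\dd y .
\]
The integrand is supported in $|y|\le\bar C$. On this ball $|D\Psi_t(x_*+\varrho y)-A_t|\le C_L\kappa+o(1)$, so the argument of $\psi$ differs from $y$ by at most $C_L\kappa+o(1)$. By Lemma~\ref{lem:layer}, $b(t_0,x_*+\varrho y)\to B(y_*+\lambda y)$ uniformly on the ball. Hence, uniformly in $t$,
\[
  \Big|\int b(t)\widetilde\varphi_t\dd x\Big|
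  \ge\Big|A_t\int B(y_*+\lambda y)\psi(y)\dd y\Big|-C_L\kappa-o(1)
  \ge L/\bar C-C_L\kappa-o(1).
\]
Put $\varphi_t=\widetilde\varphi_t/\bar C$. Choose $L$ large, then $\kappa$ small, then $\ell$ small.
\end{proof}

\section{Proof of persistent inflation and loss of boundedness}\label{sec:proofs}

For mean-zero test functions $\varphi$ we use the duality bounds
\begin{equation}\label{eq:dual}
  \Big|\int g\varphi\Big|\le C\|g\|_{\dot B^0_{\infty,\infty}}\|\varphi\|_{\dot B^0_{1,1}},\qquad
  \|\varphi\|_{L^1}\le\|\varphi\|_{\dot B^0_{1,1}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:inflation}]
Choose $x_0$ with $\beta=b_0(x_0)\ne0$, and take $(C_0,\psi)$ from Proposition~\ref{prop:profile}. Apply Proposition~\ref{prop:persist} with $\eps/C$ in place of $\eps$, where $C\ge1$ is the constant in \eqref{eq:dual}. Decrease $\kappa$ so that $\kappa<\eps$. Proposition~\ref{prop:profile} supplies an $(L,\kappa)$-profile with $Z_0=0$, and $w_0=\ell^{-1}W((\cdot-x_0)/\ell)$ has the required properties for small $\ell$.

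If $q=1$ and $p<\infty$, take $r>\max\{p,d\}$. Then $\dot B^{d/p-1}_{p,1}\subset\dot B^{d/r-1}_{r,1}$, and the last assertion is Proposition~\ref{prop:stability} with $t_0=0$.
\end{proof}

The perturbation just constructed can be supported in any given neighborhood of $x_0$. We can also make $\cN(w_0)$ arbitrarily small. For $d=2$ this is part of Proposition~\ref{prop:profile}, and for $d\ge3$ it follows from \eqref{eq:Nscale} by decreasing $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
\emph{Step 1: iteration.} Let $\Omega=\{b_0\ne0\}$. Choose points $x_n\in\Omega$ that visit every nonempty open subset of $\Omega$ infinitely often. Start from $(u^0,b^0)=(\bar u,\bar b)$. At step $n$, apply the preceding construction to the classical solution $(u^{n-1},b^{n-1})$ at the point $x_n$, with a tolerance $\eps_n<2^{-n}\min\{\eps,T\}$. This gives $w_0^n\in C_c^\infty(\Omega)$ with
\[
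  \|w_0^n\|_X+\cN(w_0^n)\le\eps_n,
\]
a classical solution $(u^n,b^n)$ on $[0,T]$ with flow $\Phi^n_t$, and test functions $\varphi^n_t$ for $t\in[\eps_n,T]$. The magnetic datum is $b_0$ at every step. Put $\Gamma_n=1+\sup_t\|\varphi_t^n\|_{L^2}$ and $w_0=\sum_nw_0^n$. Then $\|w_0\|_X<\eps$ and $\supp w_0\subset\supp b_0$.

In the exceptional case let $U^n=\sum_{k\le n}e^{t\Delta}w_0^k$, and otherwise let $U^n=0$. By \eqref{eq:caloric}, in the exceptional case $e^{t\Delta}w_0^k$ is at most $C_T\eps_k$ in $L^1W^{1,\infty}\cap L^2L^\infty$. For $j<k$, the two convective products of $e^{t\Delta}w_0^j$ and $e^{t\Delta}w_0^k$ are then at most $C_T\eps_k\|w_0^j\|_{H^1}$ in $L^1L^2$. For $j=k$ the product is at most $\eps_k$.

Let $(u,b)$ be any energy solution with data $(\bar u_0+w_0,b_0)$ on an interval $[0,T']$. In all cases, Lemma~\ref{lem:relative} bounds its distance from $(u^n,b^n)$ by
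\[
  C_n\sum_{k>n}\eps_k\Big(1+\sum_{j<k}\|w_0^j\|_{H^1}\Big),
\]
where $C_n$ depends only on the first $n$ steps. For $n<k$, the coefficient of $\eps_k$ and the number $\Gamma_n$ are known before $\eps_k$ is chosen. We may therefore choose the tolerances so that the series converges, the smallness hypothesis of Lemma~\ref{lem:relative} holds, and for all $n\ge1$
\begin{equation}\label{eq:fast}
  \sup_t\big\|\big((u-U)-(u^n-U^n),\,b-b^n\big)\big\|_{L^2}
  +\big\|\nabla\big((u-U)-(u^n-U^n)\big)\big\|_{L^2L^2}\le\frac{2^{-n}}{\Gamma_n}.
\end{equation}
The same bound holds with $(u^m,b^m,U^m)$, $m>n$, in place of $(u,b,U)$.

\emph{Step 2: existence and uniqueness.} By the last statement, $(u^n-U^n,b^n)$ converges in $C([0,T];L^2)$ and $\nabla(u^n-U^n)$ converges in $L^2L^2$. Also $U^n\to U$ in $L^1W^{1,\infty}\cap L^2L^\infty$, and $U^n\cdot\nabla U^n\to U\cdot\nabla U$ in $L^1L^2$. We may pass to the limit in the equations and in the energy identity, which gives an energy solution on $[0,T]$. By \eqref{eq:fast}, every energy solution coincides with this limit. This proves (i).

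\emph{Step 3: the singular set.} The flows $\Phi^n_t$ converge uniformly to continuous maps $\Phi_t$. By \eqref{eq:Cauchy}, $b^n(t)$ vanishes outside $\Phi^n_t(\Omega)$. Hence $\supp b(t)\subset\overline{\Phi_t(\Omega)}$.

Fix $t\in(0,T]$, and let $O$ be any open set meeting $\overline{\Phi_t(\Omega)}$. Some open ball $O'$ with closure in $O$ meets $\Phi_t(\Omega)$, so $\Phi_t(x_n)\in O'$ for infinitely many $n$. For all large such $n$ we have $t\ge\eps_n$ and $\supp\varphi^n_t\subset O$. By \eqref{eq:fast},
\[
  \Big|\int b(t)\varphi^n_t\dd x\Big|\ge\eps_n^{-1}-\Gamma_n\|b(t)-b^n(t)\|_{L^2}\ge\eps_n^{-1}-1\longrightarrow\infty .
\]
In particular $b(t)\ne0$. Since $\|\varphi_t^n\|_{\dot B^0_{1,1}}\le1$, the bounds \eqref{eq:dual} give the rest of (ii).
\end{proof}

\section{A global example in three dimensions}\label{sec:global}

Let $d=3$, with cylindrical coordinates $(\rho,\vartheta,x_3)$. Call a pair \emph{symmetric} if both fields are axisymmetric, the velocity has no swirl, and the magnetic field is parallel to $e_\vartheta$. Lei \cite[Theorem~1.1]{Lei} proved that symmetric divergence-free data in $H^2$ with $b_0^\vartheta/\rho\in L^\infty$ have a unique global solution of \eqref{eq:MHD}, with $(u,b)\in L^\infty_{\rm loc}H^2$ and $\nabla u\in L^2_{\rm loc}H^2$. By the continuation criterion, symmetric $C_c^\infty$ data thus have global classical solutions. In this class we replace the sheet by a thin ring.

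\begin{proposition}[Symmetric profiles]\label{prop:ring}
There is a choice of $(C_0,\psi)$ such that for all $L,\kappa>0$ there is an $(L,\kappa)$-profile over $\beta=0$ with symmetric data satisfying $\|W\|_{\dot B^{-1}_{\infty,1}}+\|Z_0\|_{\dot B^0_{\infty,1}}\le\kappa$.
\end{proposition}

\begin{proof}
\emph{Step 1: an expanding flow.} Let $\alpha\not\equiv0$ be smooth, axisymmetric and even in $x_3$. Take its support so close to the circles $\rho=|x_3|=1$ that $1<|x|<2$ and $15\rho^2x_3^2>2|x|^4$ on it. Put
\[
  a^0=\alpha e_\rho,\qquad V^0=-\tfrac14\PP\diver(a^0\otimes a^0).
\]
The fundamental solution of $\Delta^2$ is $-|x|/(8\pi)$, and $a^0_3=0$. Therefore
\begin{align*}
  \int_0^\infty\partial_3(e^{t\Delta}V^0)_3(0)\dd t
  &=-\tfrac14\big(\Delta^{-2}\partial_3^2\partial_k\partial_m(a^0_ka^0_m)\big)(0)
   =\frac1{32\pi}\int\alpha^2\,\partial_\rho^2\partial_3^2|x|\dd x\\
  &=\frac1{32\pi}\int\alpha^2\,\frac{2|x|^4-15\rho^2x_3^2}{|x|^7}\dd x=:-2\gamma<0 .
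\end{align*}

Let $S$ be large, and let $v_N$ be the solution of Lemma~\ref{lem:sum} with datum $V_N$. It is odd, axisymmetric and without swirl. So it vanishes at the origin, and $\nabla v_N(t,0)$ is a multiple of $\operatorname{diag}(1,1,-2)$. For $N$ large and then $\tau$ large, $\|v_N(\tau)\|_{\sigma-1}\le\kappa/4$, and the derivative at the origin of the flow at time $\tau$ stretches horizontal vectors by at least $e^{\gamma S-1}$. Some small circle $\mathcal C$ about the axis therefore has its radius multiplied by more than $e^{\gamma S-2}$.

Apply Lemma~\ref{lem:carrier} to $v_N$ with
\[
  e=e_3,\qquad a=(S/N)^{1/2}\sum_{j=1}^Na^0(2^j\cdot).
\]
The summands have disjoint supports. Hence $P=-V_N$ and $\|a\|_{L^\infty}\le C(S/N)^{1/2}$. The new datum is $W=U_K$, which is axisymmetric without swirl. By Lemma~\ref{lem:carrier}(ii), its solution $v$ tends to $v_N$ in $L^1(0,\tau;L^\infty)$ as $K\to\infty$, so the flows converge uniformly. For $N$ large and then $K$ large,
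\[
  \|W\|_{\dot B^{-1}_{\infty,1}}\le\kappa/2,\qquad \|v(\tau)\|_{\sigma-1}\le\kappa/2,\qquad
  \|\nabla v\|_{L^1(0,\tau;L^\infty)}\le CS .
\]
The flow $\Phi$ of $v$ at time $\tau$ is thus $M$-bi-Lipschitz with $M=e^{CS}$. It maps $\mathcal C$ to a circle $\{\rho=\rho_1,\ x_3=z_1\}$ whose radius is larger by a factor of at least $e^{\gamma S-2}$.

\emph{Step 2: the ring.} Fix a nonzero $\omega\in C_c^\infty(\R^2)$, and a mean-zero $\psi\in C_c^\infty(\R^3)$ with $\int\omega(y_1,y_3)\psi(y)\dd y=2$. For small $\lambda$ prescribe the final field
\[
  Z(\tau)=B=L\,\omega\Big(\frac{\rho-\rho_1}\lambda,\frac{x_3-z_1}\lambda\Big)e_\vartheta .
\]
Then $\|B\|_{L^\infty}\le C_0L$. With $y_*=(\rho_1,0,z_1)$, we have $\int B(y_*+\lambda y)\psi(y)\dd y\to2Le_2$ as $\lambda\to0$. The tension $B\cdot\nabla B=-|B|^2e_\rho/\rho$ stays bounded, and its support has volume $O(\lambda^2)$. By \eqref{eq:interp} it tends to zero in $\cB^{\sigma-1}$.

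For symmetric solutions, $Z^\vartheta/\rho$ is transported by the flow. The initial field is therefore
\[
  Z_0=\frac{\rho}{\rho\circ\Phi}\,(B^\vartheta\circ\Phi)\,e_\vartheta .
\]
For small $\lambda$ it is supported within $CM\lambda$ of $\mathcal C$, and it satisfies $|Z_0|\le A$ and $|\nabla Z_0|\le AM/\lambda$ with $A=CLe^{-\gamma S}$. The $\delta$-neighborhood of a circle meets a ball of radius $R\ge\delta$ in volume at most $CR\delta^2$. Hence
\[
  \|\lp_jZ_0\|_{L^\infty}\le CA\min\big\{(2^jM\lambda)^2,\ 1,\ M/(2^j\lambda)\big\}.
\]
Summing over $j$ gives $\|Z_0\|_{\dot B^0_{\infty,1}}\le CA(1+\log M)\le CLSe^{-\gamma S}$. This is at most $\kappa/2$ if $S$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Start from the zero solution. At step $n$, apply Proposition~\ref{prop:persist} to the global symmetric solution $(u^{n-1},b^{n-1})$ with $T=n$, $x_0=0$ and tolerance $\eps_n$. Here $\beta=0$ by symmetry, so we may use a profile from Proposition~\ref{prop:ring}. For small $\kappa$ and $\ell$, the perturbation in \eqref{eq:data} is supported in the unit ball and has norm at most $\eps_n$ in both $L^2\times L^2$ and $\dot B^{-1}_{\infty,1}\times\dot B^0_{\infty,1}$. By Lei's theorem, $(u^n,b^n)$ is again global and classical.

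Choose $\eps_n<2^{-n}\min\{\eps,1\}$ as in the proof of Theorem~\ref{thm:single}, so that \eqref{eq:fast} holds on $[0,n]$ with $U=U^n=0$. The solutions then converge on every bounded time interval to a Leray--Hopf solution with the limiting data, and that solution is unique. Every $t>0$ lies in $[\eps_n,n]$ for all large $n$, and then $|\int b(t)\varphi_t^n|\ge\eps_n^{-1}-1$. By \eqref{eq:dual}, $b(t)\notin\dot B^0_{\infty,\infty}$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:inflation} gives a dichotomy at every classical solution with nonzero magnetic field. Small critical velocity perturbations keep the field bounded when $q=1$ and $p<\infty$. For all other indices they can make it arbitrarily large in the weakest critical Besov norm, and keep it so. We do not claim that the velocity perturbation stays small in $X$ during the initial layer.

Theorems~\ref{thm:inflation} and~\ref{thm:single} concern an arbitrary compact interval within the lifespan of the reference solution. To reach $T=\infty$, our iteration needs each intermediate smooth solution to be global. Lei's theorem supplies this in Theorem~\ref{thm:global}. We have not proved the corresponding statement on $(0,\infty)$ in other dimensions, or with a smooth magnetic datum.

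\appendix

\section{The relative energy estimate}

The next lemma is the usual weak--strong stability estimate, adapted to \eqref{eq:energy}.

\begin{lemma}\label{lem:relative}
Let $(u',b')$ be a classical solution on $[0,T]$, and let $U'$ be zero or the heat evolution of a divergence-free $C_c^\infty$ field. Let $(u,b)$ be an energy solution on $[0,T']\subset[0,T]$ relative to $U$. Put $\Theta=U-U'$, $y=u-u'-\Theta$ and $z=b-b'$. If $\|\Theta\|_{L^1W^{1,\infty}}\le1$, then
\[
  \sup_t\|(y,z)\|_{L^2}+\|\nabla y\|_{L^2L^2}
  \le C\big(\|(y,z)(0)\|_{L^2}+\|\Theta\|_{L^1W^{1,\infty}}+\|\Theta\cdot\nabla\Theta\|_{L^1L^2}\big),
\]
where $C$ depends only on $(u',b')$ and $T$.
\end{lemma}

\begin{proof}
Let $\widehat u=u'+\Theta$. Since $\Theta$ solves the heat equation, $(\widehat u,b')$ solves \eqref{eq:MHD} with residuals
\[
  r_1=\Theta\cdot\nabla u'+u'\cdot\nabla\Theta+\Theta\cdot\nabla\Theta,\qquad
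  r_2=\Theta\cdot\nabla b'-b'\cdot\nabla\Theta .
\]
Their $L^1L^2$ norms are at most $C\|\Theta\|_{L^1W^{1,\infty}}+\|\Theta\cdot\nabla\Theta\|_{L^1L^2}$.

The pair $(\widehat u-U,b')=(u'-U',b')$ lies in $C^1([0,T];H^\infty)$. It is therefore an admissible test function in the equations for $(u-U,b)$. Add its energy identity to \eqref{eq:energy}, and subtract the identity for the $L^2$ pairing of the two pairs. The result is
\begin{align*}
  \tfrac12\|(y,z)(t)\|_{L^2}^2+\int_0^t\|\nabla y\|_{L^2}^2
  \le{}&\tfrac12\|(y,z)(0)\|_{L^2}^2-\int_0^t\!\!\int(r_1\cdot y+r_2\cdot z)\\
  &+\int_0^t\!\!\int\big[(z\cdot\nabla\widehat u)\cdot z-(y\cdot\nabla\widehat u)\cdot y\big]\\
  &+\int_0^t\!\!\int\big[(z\cdot\nabla b')\cdot y-(y\cdot\nabla b')\cdot z\big].
\end{align*}
Since $\|\nabla\widehat u\|_{L^1L^\infty}+\|\nabla b'\|_{L^1L^\infty}\le C$, Gronwall's inequality proves the lemma.
\end{proof}

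\begin{thebibliography}{99}

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BGG} Y.~Ban, B.~Guo, M.~Guo, Magnetic norm inflation at the $\ell^1$ Besov endpoint for viscous non-resistive incompressible MHD, arXiv:2609.17192.

\bibitem{BL} J.~Bourgain, D.~Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, \emph{Invent. Math.} 201 (2015), 97--157.

\bibitem{BP} J.~Bourgain, N.~Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, \emph{J. Funct. Anal.} 255 (2008), 2233--2247.

\bibitem{Chemin} J.-Y.~Chemin, Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels, \emph{Ann. Sci. \'Ecole Norm. Sup.} 26 (1993), 517--542.

\bibitem{CMRR} J.-Y.~Chemin, D.~S.~McCormick, J.~C.~Robinson, J.~L.~Rodrigo, Local existence for the non-resistive MHD equations in Besov spaces, \emph{Adv. Math.} 286 (2016), 1--31.

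\bibitem{CNY} Q.~Chen, Y.~Nie, W.~Ye, Sharp ill-posedness for the non-resistive MHD equations in Sobolev spaces, \emph{J. Funct. Anal.} 286 (2024); arXiv:2404.14825.

\bibitem{CP} M.~P.~Coiculescu, S.~Palasek, Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data, arXiv:2503.14699.

\bibitem{FMRR1} C.~L.~Fefferman, D.~S.~McCormick, J.~C.~Robinson, J.~L.~Rodrigo, Higher order commutator estimates and local existence for the non-resistive MHD equations and related models, \emph{J. Funct. Anal.} 267 (2014), 1035--1056.

\bibitem{FMRR2} C.~L.~Fefferman, D.~S.~McCormick, J.~C.~Robinson, J.~L.~Rodrigo, Local existence for the non-resistive MHD equations in nearly optimal Sobolev spaces, \emph{Arch. Ration. Mech. Anal.} 223 (2017), 677--691.

\bibitem{Guo} M.~Guo, A compensated Piola principle for critical nondiffusive parabolic systems, arXiv:2607.05905.

\bibitem{Lei} Z.~Lei, On axially symmetric incompressible magnetohydrodynamics in three dimensions, \emph{J. Differential Equations} 259 (2015), 3202--3215.

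\bibitem{LTY} J.~Li, W.~Tan, Z.~Yin, Local existence and uniqueness for the non-resistive MHD equations in homogeneous Besov spaces, \emph{Adv. Math.} 317 (2017), 786--798.

\bibitem{Moffatt} H.~K.~Moffatt, \emph{Magnetic Field Generation in Electrically Conducting Fluids}, Cambridge University Press, 1978.

\bibitem{WYY} Z.~Wan, W.~Ye, Z.~Yin, Strong ill-posedness for the MHD system in the supercritical regime: inviscid and viscous, arXiv:2608.02330.

\bibitem{BWang} B.~Wang, Ill-posedness for the Navier--Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$, \emph{Adv. Math.} 268 (2015), 350--372.

\bibitem{YWang} Y.~Wang, Magnetic norm inflation below the velocity regularity threshold for viscous non-resistive MHD, arXiv:2611.01124.

\end{thebibliography}

\end{document}
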